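\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Hilbert functions of quasi-Gorenstein Stanley--Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-Gorenstein Stanley--Reisner rings of $a$-invariant zero correspond to normal pseudomanifolds that are orientable over the ground field. We characterize the face vectors of three-dimensional normal pseudomanifolds, orientable or not, up to an error term of optimal order. For a positive proportion of the values of $g_2$ the error is bounded. In every dimension we prove a sharp chain of inequalities of Kruskal--Katona type, and we determine exactly which dense quasirandom complexes are the codimension one skeleton of an orientable normal pseudomanifold.
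\end{abstract}

\maketitle

\section{Introduction}

The face vectors of triangulated $3$-spheres were characterized in 1970 by Walkup \cite{Wal}, and his list also contains the face vectors of all closed $3$-manifolds. Algebraically, this describes the Hilbert functions of the four-dimensional Gorenstein Stanley--Reisner rings of $a$-invariant zero. While developing liaison by quasi-Gorenstein ideals, Varbaro and Yu \cite[Theorem 4.4]{VY}, building on Gr\"abe \cite{Gra}, showed what happens when the Cohen--Macaulay property is dropped: there is a graded isomorphism $\omega_{k[\Delta]}\cong k[\Delta]$ exactly when $\Delta$ is a normal pseudomanifold with nonzero top homology over $k$. It is then natural to ask for the Hilbert functions of these rings.

Singularities make the question difficult already in dimension three. There the face vector depends on the number $n$ of vertices, on $g_2=f_1-4n+10$, and on the Euler characteristic $\chi$, which vanishes only for manifolds. Necessary conditions come from rigidity theory \cite{Fog,Kal,Sw}. Singular examples were constructed by Altshuler \cite{Alt}, and classifications are known for eight vertices \cite{DN}, for some particular spaces \cite{NS}, and for few edges \cite{BS}. In this paper we prove the following.
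\begin{enumerate}
\item In dimension three the known conditions
\[0\le g_2\le\binom{n-4}2,\qquad 0\le 2\chi\le g_2+g_2^{\langle2\rangle}\]
become sufficient, even for orientable pseudomanifolds, once $C\sqrt{g_2}$ is subtracted from the last bound, which has order $g_2^{3/2}$. The order of this correction cannot be lowered. For a positive proportion of the values of $g_2$ it can be replaced by $40$ (Theorem \ref{t:three}).
\item In dimension $d$ the face vector is encoded by $n$ and by real numbers $y_0,\dots,y_{d-2}$, and these satisfy $n\ge y_0\ge\dots\ge y_{d-2}$ (Theorem \ref{t:chain}).
\item A large dense quasirandom family of $d$-sets is the set of ridges of an orientable normal $d$-pseudomanifold if and only if it satisfies the evident congruences (Corollary \ref{c:skeleton}).
\end{enumerate}
We do not decide all the values of $\chi$ inside the error term in (1), and we do not prove a converse to (2) when $d\ge4$.

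Section \ref{s:ineq} contains the inequalities. In Section \ref{s:skeleton} we prove Theorem \ref{t:skeleton}, a form of (3) in which part of the pseudomanifold is prescribed. The existence theorems for designs \cite{GKLO,Ke2} can put every ridge in two facets, but they do not make the links connected, and this is what Serre's condition $(S_2)$ requires. We therefore install local devices in advance, which allow us afterwards to reconnect the links of the codimension two faces independently of each other, subject only to a parity constraint. In Section \ref{s:three} we deduce (1).

\section{Inequalities for normal pseudomanifolds}\label{s:ineq}

\noindent{\bf Notation.} A pure $d$-dimensional complex $\Delta$ is a \emph{normal $d$-pseudomanifold} if each $(d-1)$-face lies in exactly two facets and each face of dimension at most $d-2$, including the empty one, has a connected link. Its links are again normal pseudomanifolds. Let $f_i$ be the number of $i$-faces, and let $\sum g_it^i$ be $(1-t)^{d+2}$ times the Hilbert series of $k[\Delta]$. Thus $g_2=f_1-(d+1)f_0+\binom{d+2}2$. For $g=\binom a2+b$ with $0\le b<a$ we put $g^{\langle2\rangle}=\binom{a+1}3+\binom{b+1}2$.

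For $0\le i\le d-2$ set
\[\lambda_i(\Delta)=\sum_{\sigma\in\Delta,\ |\sigma|=i}g_2(\lk\sigma).\]
This is $\binom{i+2}2f_{i+1}$ plus a combination of $f_i$ and $f_{i-1}$. Since $(d+1)f_d=2f_{d-1}$, the numbers $f_0,\lambda_0,\dots,\lambda_{d-2}$ determine the Hilbert function.

The next statement is known: the first part is due to Kalai and Fogelsanger \cite{Kal,Fog}, the second to Swartz \cite{Sw}.

\begin{proposition}\label{p:known}
Let $\Delta$ be a normal $d$-pseudomanifold, $d\ge3$.
\begin{enumerate}
\item $0\le g_2(\lk v)\le g_2(\Delta)$ for every vertex $v$.
\item $\lambda_1=3g_3+dg_2\le 3g_2^{\langle2\rangle}+dg_2$.
\end{enumerate}
\end{proposition}

\begin{definition}
Let $y_i(\Delta)$ be the unique real number $y\ge d+2$ such that
$\lambda_i(\Delta)=\binom yi\binom{y-d-1}2$.
\end{definition}

\begin{theorem}\label{t:chain}
Every normal $d$-pseudomanifold with $n$ vertices, $d\ge3$, satisfies
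\[n\ge y_0\ge y_1\ge\dots\ge y_{d-2}.\]
\end{theorem}
\begin{proof}
The first inequality says that $f_1\le\binom n2$. For the others, let $0\le i\le d-3$, $y\ge d+2$ and $w=\binom{y-d-1}2$. It suffices to show that
\begin{equation}\label{e:ratio}
\lambda_i\le\binom yi w\quad\Longrightarrow\quad (i+1)\lambda_{i+1}\le(y-i)\lambda_i .
\end{equation}
For $i=0$ write $g_2=\binom x2$ with $1\le x\le y-d-1$. The real form of Macaulay's bound \cite{BFS} is $g_2^{\langle2\rangle}\le\binom{x+1}3$. So Proposition \ref{p:known}(2) gives $\lambda_1\le(x+1+d)g_2\le yg_2$.

For $i\ge1$ we use induction, following Keevash's proof \cite{Ke1} of Lov\'asz's version of the Kruskal--Katona theorem. We claim that the link $L$ of each vertex $v$ satisfies
\begin{equation}\label{e:link}
i\lambda_i(L)\le(y-i)\lambda_{i-1}(L).
\end{equation}
If $\lambda_{i-1}(L)\le\binom{y-1}{i-1}w$, this is \eqref{e:ratio} for $L$, $i-1$ and $y-1$. Otherwise apply Proposition \ref{p:known}(1) to $\lk_\Delta\sigma$ for each $\sigma\in L$ of size $i$. We get
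\[\lambda_i(L)\le\sum_{|\sigma|=i,\ v\notin\sigma}g_2(\lk_\Delta\sigma)=\lambda_i(\Delta)-\lambda_{i-1}(L)\le\binom{y-1}iw=\frac{y-i}i\binom{y-1}{i-1}w,\]
and \eqref{e:link} follows again. Summing \eqref{e:link} over $v$ and dividing by $i$ gives \eqref{e:ratio}.
\end{proof}

\begin{remark}\label{r:euler}
For a closed surface $L$ one has $g_2(L)=3(2-\chi(L))$. When $d=3$ it follows that $\lambda_1=6\chi(\Delta)$, so Proposition \ref{p:known} gives $0\le2\chi\le g_2+g_2^{\langle2\rangle}$.
\end{remark}

\section{Pseudomanifolds with a prescribed skeleton}\label{s:skeleton}

\noindent{\bf Notation.} Fix $d\ge2$. We call sets of size $d+1$, $d$ and $d-1$ \emph{facets}, \emph{ridges} and \emph{hinges}, and we fix an order on each hinge. A \emph{$d$-graph} $G$ is a set of ridges, and its hinges are those contained in its ridges. We write $\deg_G\rho$ for the number of ridges of $G$ containing a set $\rho$. The \emph{codegree} of $G$ is the largest degree of a hinge. For a ridge $\tau$, let $\delta\tau$ be the formal sum over $\F_2$ of its hinges.

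\begin{definition}
A $d$-graph $G$ is \emph{admissible} if:
\begin{enumerate}
\item $d+1-|\rho|$ divides $2\deg_G\rho$ whenever $|\rho|\le d-1$;
\item if $|\rho|=d-2$, then $\deg_G\rho$ has the same parity as the number of hinges of $G$ containing $\rho$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{patch} $\cP$ is a finite set of oriented facets such that no oriented ridge occurs in the boundary of two of them. A ridge is \emph{free} if exactly one of its two orientations occurs. For a hinge $\sigma$, the directed graph $\lk_\cP\sigma$ has an arrow $x\to y$ for each $[\sigma,x,y]\in\cP$.
\end{definition}

We identify a vertex $x$ of $\lk_\cP\sigma$ with the ridge $\sigma\cup x$. The patch condition says precisely that each $\lk_\cP\sigma$ is a disjoint union of directed paths and cycles. The ends of the paths are the free ridges. A patch may contain both orientations of a facet, and these give cycles of length two.

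A \emph{wire} at $\sigma$ is a pair formed by the last vertex of a path of $\lk_\cP\sigma$ and the first vertex of a path of $\lk_\cP\sigma$.

\begin{lemma}\label{l:wire}
Let a set of wires of $\cP$ be given, with no end used twice at the same hinge. One can extend $\cP$ to a patch, by facets depending only on the wires and on the oriented free ridges, so that:
\begin{enumerate}
\item At each hinge of $\cP$, every path is prolonged by one arrow at both ends, and each wire adds an arrow joining the corresponding new ends. The facet of this last arrow contains no other hinge of $\cP$.
\item The link of every new hinge is a single path.
\end{enumerate}
\end{lemma}
\begin{proof}
For each free ridge $\tau$ take a new vertex $z_\tau$ and add $\tau\cup z_\tau$, oriented so as to use the missing orientation of $\tau$. For a wire at $\sigma$ from $\tau$ to $\tau'$ add $[\sigma,z_\tau,z_{\tau'}]$. This gives (1).

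The pair $\{\tau,\tau'\}$ determines $\sigma=\tau\cap\tau'$. Hence a set containing two new vertices lies in at most one facet, and the link of a hinge of this kind is one arrow. Any other new hinge is $\rho\cup z_\tau$ with $\tau=\rho\cup\{x,y\}$. Its link is an arrow between $x$ and $y$, prolonged at each end by at most one arrow. The two added vertices are different, since no ridge other than $\tau$ contains both $\rho\cup x$ and $\rho\cup y$.
\end{proof}

\begin{lemma}\label{l:switch}
For a ridge $\tau$ there are patches $\cA$ and $\cB$, using the same oriented ridges and neither orientation of $\tau$, such that:
\begin{enumerate}
\item for each hinge $\sigma\subset\tau$, both $\lk_\cA\sigma$ and $\lk_\cB\sigma$ consist of two paths, and they match first and last vertices in the two different ways;
\item the link of each of their other hinges is a single path in both.
\end{enumerate}
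\end{lemma}
We call $\cA$ a \emph{switch} on $\tau$. To \emph{flip} it is to replace it by $\cB$.
\begin{proof}
Consider the table
\[\begin{matrix}v&1&2&3&4\\2&5&6&7&1\\3&7&4&5&6\end{matrix}\]
with columns numbered $0,\dots,4$ modulo $5$. Each symbol other than $v$ occurs in exactly two rows, in columns differing by $\pm2$.

Let $\tau=\{v_1,\dots,v_d\}$. For each $i\le d$ and each word in $\{1,2,3\}^{i-1}$, take a copy of the table with $v=v_i$ and seven new vertices. For $w\in\{1,2,3\}^d$, let $X_i(w)$ be row $w_i$ of the copy belonging to $w_1\cdots w_{i-1}$. Let $Z_c(w)$ be the set of tuples in $X_1(w)\times\dots\times X_d(w)$ whose column numbers have sum $c$. With new vertices $y_w,y'_w$, let $\cA_0$ consist of all
\[[y_w,z]\quad(z\in Z_1(w))\qquad\text{and}\qquad[y'_w,z]\quad(z\in Z_2(w)).\]
Define $\cB_0$ by exchanging $y_w$ and $y'_w$. A tuple with one coordinate omitted has exactly one completion in each $Z_c(w)$, so $\cA_0$ and $\cB_0$ use the same oriented ridges.

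Suppose a tuple lies in the products for two words which first differ at $i$. Its earlier coordinates have the same columns for both words. Its later coordinates are the $v_j$, in column $0$. So its two sums differ by $\pm2$ and cannot both belong to $\{1,2\}$. Thus every ridge of $\cA_0$ lies in only one facet. The tuple $\tau$ has sum $0$ and is not used.

At any hinge, the links of $\cA_0$ and $\cB_0$ are therefore bijections $a,b\colon I\to O$ between the same two sets. If the hinge contains some $y_w$ or $y'_w$, then $a^{-1}b$ is a $5$-cycle. Otherwise the hinge is a tuple with one coordinate omitted, and $a^{-1}b$ has one transposition for each compatible word $w$. If the hinge lies in $\tau$ there are three such words. If not, let $j$ be its last coordinate different from $v_j$. This coordinate determines $w_1,\dots,w_{j-1}$ and leaves two choices for $w_j$, so the number of words is even. Hence $a^{-1}b$ is odd exactly at the hinges of $\tau$.

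Every even permutation of a finite set is a product of two full cycles \cite{Ber}. So at an even hinge there is a bijection $u\colon O\to I$ for which $ua$ and $ub$ are full cycles. We take as wires all pairs of $u$ but one, and get a single path in both states. At an odd hinge we fix a transposition $t$ and choose $u$ with $ua$ and $ubt$ full cycles. Then $ub$ has two cycles, and we omit one pair of $u$ from each. This gives two paths in both states, with the ends matched differently. Lemma \ref{l:wire} now produces $\cA$ and $\cB$.
\end{proof}

\begin{definition}
Let $T$ be a set of $d+1$ vertices. Let $\Gamma_T$ be the group of families $(\pi_\sigma)$ in $S_3$, indexed by the hinges of $T$, such that the sum of the $\sigma$ with $\pi_\sigma$ odd lies in the span of the $\delta\tau$, $\tau\subset T$.

A \emph{board} on $T$ in a patch consists of ridge-disjoint switches and, for each hinge $\sigma\subset T$, three disjoint directed paths in $\lk\sigma$ called \emph{tracks}. We require that for each $(\pi_\sigma)\in\Gamma_T$ one can flip some of the switches with the following effect. The tracks at $\sigma$ are replaced by three paths on the same vertices, leading from entrance $i$ to exit $\pi_\sigma(i)$. Every other change in a link replaces a path by one with the same vertices and ends. We say that the board is \emph{at} each hinge of $T$, and we call the ridges of $T$ its \emph{ports}.
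\end{definition}

\begin{proposition}\label{p:block}
There is $\alpha=\alpha(d)>0$ such that for every $\varepsilon>0$ there is a patch $\cQ$ with ridge-disjoint boards satisfying the following.
\begin{enumerate}
\item No link of a hinge contains a cycle.
\item The ports are free and form at least a fraction $\alpha$ of the ridges. The other free ridges form at most a fraction $\varepsilon$.
\item A path of $\lk_\cQ\sigma$ with a port as an end contains a track of a board at $\sigma$.
\item If there are boards at $\sigma$, they can be ordered so that, for $i=1,2$, one path of $\lk_\cQ\sigma$ runs through all their $i$-th tracks in this order. We call it the $i$-th \emph{bus}. The ends of all the buses are distinct ridges and are not ports.
\end{enumerate}
\end{proposition}
\begin{proof}
We first build a patch with one board and no free ridges. Consider the elements of $\Gamma_T$ which are a transposition at each hinge of some ridge $\tau\subset T$ and trivial elsewhere. They generate $\Gamma_T$, because the product of two which differ only at $\sigma$ is a $3$-cycle at $\sigma$ alone. Choose a sequence of these generators, containing all of them, such that each element of $\Gamma_T$ is the product of a subsequence. For each term take a switch on the corresponding ridge, with its own new vertices. Add the facet $T$, with either orientation.

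At each hinge $\sigma\subset T$, wire the switches in series into three tracks, so that a term with transposition $(ij)$ at $\sigma$ has its two paths on tracks $i$ and $j$. Close track $3$ into a cycle through the arrow of $T$. Close each of the tracks $1$ and $2$ on itself by a \emph{closing wire}. Do the same with the single path at every hinge not contained in $T$. Call the hinges present so far \emph{old}, and apply Lemma \ref{l:wire}. Now no free ridge contains an old hinge, and each new hinge lies in exactly two free ridges. Coning the free ridges from one more vertex therefore gives a patch $\cQ_0$ without free ridges. Every cycle at a hinge that is not old contains an arrow from this last cone.

Next we pass to a cover, in the spirit of voltage graphs \cite{GT}. Let $q$ be a large prime. Choose distinct $t_v\in\F_q$ for the vertices $v$ of $\cQ_0$, and a number $c_F\in\F_q$ for each facet $F$. The \emph{lifts} of $F$ are the facets $\{(v,f(t_v)):v\in F\}$, oriented like $F$, where $f\in\F_q[X]$ has degree at most $d$ and coefficient $c_F$ at $X^d$. Each of the $q^d$ ridges lying over a ridge of $F$ is in exactly one lift of $F$, so the lifts form a patch without free ridges.

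Fix a hinge over $\sigma$. A ridge containing it and lying over $\sigma\cup x$ is determined by the coefficient $s$ of $X^{d-1}$ in its interpolating polynomial of degree less than $d$. By the recursion for divided differences, the lifts of an arrow $x\to y$ with facet $F$ increase $s$ by $c_F(t_y-t_x)$. If the total increase around a cycle is nonzero, that cycle lifts to a single cycle at our hinge.

Choose $c_F$ on the facets of the closing wires so that the increase at their old hinge is $1$. Put $c_F=0$ on all other facets outside the last cone. The total increase around a cycle at a hinge that is not old is a nonconstant affine function of the remaining $c_F$. For large $q$ we can make all these totals nonzero.

The board lifts to $q^d$ ridge-disjoint boards, one for each polynomial of degree less than $d$. At a hinge over $\sigma\subset T$ there are $q$ of them, indexed by $s$. For $i=1,2$, one cycle visits their $i$-th tracks in the order $s=0,1,\dots,q-1$.

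Delete all lifts of $T$. From every other cycle over an old hinge, delete the lifted closing wire from $s=q-1$ to $s=0$. From every cycle over a hinge that is not old, delete one lifted facet of the last cone. Let $\cQ$ be the result. A closing wire contains only one old hinge and a facet of the last cone contains none, so (1), (3) and (4) hold. There are $O(q^d)$ ridges, of which $(d+1)q^d$ are ports and $O(q^{d-1})$ are other free ridges. The constants depend only on $d$, and (2) follows.
\end{proof}

A $d$-graph $G$ on $[n]$ is \emph{$(c,h,p)$-typical} if, for any $a\le h$ distinct hinges $\sigma_1,\dots,\sigma_a\subset[n]$, there are $(1\pm c)p^an$ vertices $x$ with all $\sigma_i\cup x\in G$. For a set $S$ of oriented ridges we require the same for the conditions $\pm[\sigma_i,x]\in S$, for every choice of the $a$ signs. We call $S$ \emph{$\eta$-rich} if there are at least $\eta n$ such vertices whenever $a\le2d$. We shall use three results from design theory.

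\begin{theorem}\label{t:designs}
Fix $d$, and let $n$ be large in terms of the other parameters.
\begin{enumerate}
\item \cite[Theorem 1.2]{GKLO} For each $d$-graph $H$ and $0<p\le1$ there are $c>0$, $h$ and $K$ such that every $(c,h,p)$-typical $d$-graph on $[n]$ has a packing by ridge-disjoint copies of $H$ whose uncovered part has codegree at most $K$.
\item \cite{GJ,Wil} An integer function on the ridges in $[n]$ is an integer combination of the sets of ridges of facets, provided that its sum over the ridges containing $\rho$ is divisible by $d+1-|\rho|$ for all $|\rho|\le d-1$.
\item \cite[Theorem 3.1]{Ke2} For each $p_0>0$ there are $c_1>0$ and $h_1$ with the following property. Let $S$ be a $(c_1,h_1,p')$-typical set of oriented ridges in $[n]$, with $p'\ge p_0$. If $S$ is an integer combination of boundaries of oriented facets in $[n]$, then it is a disjoint union of such boundaries. Here the two orientations of a ridge count as independent coordinates.
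\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) is the case of Keevash's theorem for the complete labelled complex and the group $S_{d+1}$, where an oriented ridge is encoded by the injections $[d]\to[n]$ inducing it. The two atoms on a ridge have disjoint supports, so the system is elementary in his sense. Typicality gives his extendability condition, and his regularity condition with constant weights, by adding one vertex at a time.
\end{remark}

The next lemma is a greedy covering argument of the kind used in \cite{GKLO}. A \emph{task} is a ridge, or two ridges with a common hinge, together with a sign for each of their hinges.

\begin{lemma}\label{l:greedy}
For $\eta,\gamma>0$ there is $\theta>0$ such that the following holds for large $n$. Let $S$ be $\eta$-rich. Consider tasks in $[n]$ whose ridges have codegree at most $\theta n$, each ridge being in at most two tasks. Then one can choose a vertex $z$ for each task so that $\pm[\sigma,z]\in S$, with the prescribed sign, for all hinges $\sigma$ of the task, and so that all the resulting ridges $\sigma\cup z$ are distinct and have codegree at most $\gamma n$.
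\end{lemma}
\begin{proof}
Take $\theta\ll\beta\ll\eta,\gamma,1/d$ and treat the tasks in turn. Forbid $z$ if, for some $(d-2)$-subset $\rho$ of a ridge of the task, $z$ has already been chosen for at least $\beta n$ tasks having a ridge through $\rho$. There are at most $\theta n^2$ tasks with a ridge through $\rho$, so at most $d^2\theta n/\beta$ vertices are forbidden.

With this rule the ridges used have codegree at most $2\theta n+3d(\beta n+1)\le4d\beta n$. So at most $8d^2\beta n$ further vertices would repeat a ridge. In total fewer than $\eta n$ vertices are excluded.
\end{proof}

\begin{theorem}\label{t:skeleton}
For $d\ge2$ and $0<p\le1$ there are $c>0$, $h\ge2$ and $n_0$ with the following property. Let $G$ be a $(c,h,p)$-typical $d$-graph on $[n]$, $n\ge n_0$. Let $\cP$ be a patch, possibly with vertices outside $[n]$, such that:
\begin{enumerate}
\item the ridges of $\cP$ inside $[n]$ belong to $G$ and have codegree at most $cn$;
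\item $\lk_\cP\sigma$ has no cycle if $\sigma\subset[n]$, and it is a single cycle of length at least three for every other hinge $\sigma$ of $\cP$;
\item the union $G^+$ of $G$ and the ridges of $\cP$ is admissible.
\end{enumerate}
Then $\cP$ extends to a patch with ridge set $G^+$ in which the link of every hinge is a single cycle of length at least three.
\end{theorem}
\begin{proof}
Put $p_0=p\alpha/8$ and take $c_1\le1/2$ and $h_1\ge2d$ from Theorem \ref{t:designs}(3). Choose, in this order, small numbers
\[\gamma\ll c_1p_0^{h_1}/h_1,\qquad u\ll\gamma,\qquad\varepsilon\ll u.\]
Take $\cQ$ from Proposition \ref{p:block}. By Theorem \ref{t:designs}(1), for some $N$ we can fix ridge-disjoint copies of $\cQ$ on $[N]$ covering all but a fraction $\varepsilon$ of the $d$-subsets. Finally take $h$ large, then $c$ small, then $n_0$ large.

\smallskip
\emph{Step 1: placing the boards.} Removing the ridges of $\cP$ leaves $G$ typical, with slightly worse constants. By Theorem \ref{t:designs}(1) we pack what remains with complete $d$-graphs on $N$ vertices, called blocks, leaving bounded codegree. Independently for each block, we keep it empty with probability $u$. Otherwise we fill it with the fixed copies of $\cQ$, under a uniformly random bijection.

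Let $U$ be the set of ridges of the empty blocks, and let $S$ be the set of missing orientations of the ports. Let $Z$ be the set of all other ridges of $G$ with a missing orientation. With high probability:
\begin{itemize}
\item $S$ is $(c_1/2,h_1,p')$-typical for some $p'\ge p_0$;
\item the orientations of the ridges in $U$ form a $\frac12(pu)^{2d}$-rich set;
\item $U$ and $Z$ have codegrees at most $2un$ and $3\varepsilon n$.
\end{itemize}
Indeed, two distinct hinges lie together in at most one block. So for all but boundedly many common neighbours $x$ of $\sigma_1,\dots,\sigma_a$, the ridges $\sigma_i\cup x$ lie in different blocks and behave independently. This gives the expected values. Each count depends on $O(n)$ blocks, and each block changes it by $O(1)$. Azuma's inequality and a union bound now apply. Fix such an outcome.

\smallskip
\emph{Step 2: joining the buses.} For each hinge $\sigma\subset[n]$, order the copies of $\cQ$ having boards at $\sigma$. There is at least one, since $S$ is typical. For $i=1,2$, join the last vertex $x$ of the $i$-th bus in each copy to the first vertex $y$ of the $i$-th bus in the next, by facets $[\sigma,x,z]$ and $[\sigma,z,y]$. The ends of the buses lie in $Z$. By Lemma \ref{l:greedy} we can choose the vertices $z$ so that all ridges through $z$ in these facets belong to $U$, with different joins using different ridges. Now the boards at $\sigma$ are linearly ordered, and exits $1$ and $2$ of each lead directly to the next.

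\smallskip
\emph{Step 3: using every ridge twice.} For each missing orientation of a ridge $\tau\in U\cup Z$, add a facet $\tau\cup z$ whose boundary consists of that orientation and of $d$ unused elements of $S$. Lemma \ref{l:greedy} allows this, using a part of $S$ of codegree at most $\gamma n$. By (2), the ridges of $G^+$ not inside $[n]$ are already used twice. So the missing oriented ridges of $G^+$ now form a $(c_1,h_1,p')$-typical set $S'\subset S$.

Fix reference orientations and write the indicator of $S'$ as $(w^+,w^-)$. Then $w^+-w^-$ is minus the simplicial boundary of the current patch, so it is a cycle. The function $w^++w^-$ is twice the indicator of $G^+$ minus the ridge sets of the current facets. By admissibility and Theorem \ref{t:designs}(2), it equals $\sum s_F\{\text{ridges of }F\}$ for some integer chain $s$ on $[n]$. Since $\partial s\equiv w^+-w^-$ modulo $2$ and the simplex is acyclic, we have $w^+-w^-=\partial(s+2t)$ for an integer chain $t$. Give the two orientations of $F$ the coefficients $s_F+t_F$ and $-t_F$. This writes $S'$ as an integer combination of boundaries.

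Theorem \ref{t:designs}(3) now completes our patch to one with ridge set $G^+$ and no free ridges.

\smallskip
\emph{Step 4: every cycle meets a board.} Suppose that a cycle in the link of $\sigma\subset[n]$ avoids the boards at $\sigma$. By Proposition \ref{p:block}(3) it contains no port. So it has no arrow from Step 3, since each such arrow has a port as an endpoint.

A facet of Step 2 made for the hinge $\sigma$ lies between two boards. A facet of Step 2 made for another hinge gives an arrow adjacent to one from Step 3. So the cycle has no arrow from Step 2 either.

It therefore lies in the union of $\cP$ and the copies of $\cQ$. These are ridge-disjoint and have no cycles at $\sigma$, a contradiction.

\smallskip
\emph{Step 5: parity.} Let $\kappa(\sigma)$ be the number of cycles in the link of a hinge $\sigma$ of $G^+$. For $|\rho|=d-2$, glue the triangles $F\setminus\rho$, $F\supset\rho$, along their edges. We obtain a closed oriented surface with $\sum_{\sigma\supset\rho}\kappa(\sigma)$ vertices, $e=\deg_{G^+}\rho$ edges and $2e/3$ triangles. Its Euler characteristic is even, so $\sum_{\sigma\supset\rho}\kappa(\sigma)\equiv e$ modulo $2$. By admissibility,
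\[\zeta=\sum_\sigma(\kappa(\sigma)-1)\,\sigma\]
is a reduced cycle over $\F_2$. By (2) it is supported in $[n]$, so it is a sum of chains $\delta\tau$ with $\tau\subset[n]$.

For each such $\tau$, typicality gives a vertex $x$ for which all $\sigma\cup x$, $\sigma\subset\tau$, are ports. We have $\delta\tau=\sum_{\sigma\subset\tau}\delta(\sigma\cup x)$. Thus $\zeta$ is a sum of boundaries of ports. Grouping them by boards, we prescribe a sign for each board at each of its hinges. Any permutations with these signs can be realized simultaneously. Any such choice makes every $\kappa(\sigma)$ odd.

\smallskip
\emph{Step 6: merging the cycles.} It remains to choose the permutations, separately for each hinge $\sigma\subset[n]$. Treat the boards at $\sigma$ in order. Following the link from an exit of the current board until the next exit of that board defines a permutation of $\{1,2,3\}$. Whatever sign is prescribed, we can make this permutation $(123)$ or $(13)$. Then every cycle through the board uses exit $1$ or exit $2$, and so meets the next board.

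Changing a board only rearranges the cycles through it into other cycles through it. By induction and Step 4, every cycle finally meets the last board, and there are at most two cycles. By Step 5 there is exactly one. Its length is at least $\deg_G\sigma\ge3$.
\end{proof}

\begin{corollary}\label{c:skeleton}
Let $G$ be as in Theorem \ref{t:skeleton}. The following are equivalent:
\begin{enumerate}
\item $G$ is admissible.
\item $G$ is the set of ridges of an orientable normal $d$-pseudomanifold.
\item $G$ is the set of $(d-1)$-faces of a $d$-dimensional complex $\Delta$ with a graded isomorphism $\omega_{k[\Delta]}\cong k[\Delta]$ for every field $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalence of (2) and (3) is \cite[Theorem 4.4]{VY}. If (2) holds, the first admissibility condition follows by counting the facets through $\rho$. The second holds because the link of a face with $d-2$ vertices is an orientable surface.

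If (1) holds, apply Theorem \ref{t:skeleton} with $\cP=\emptyset$. No link is a cycle of length two, so no facet is repeated. In the link of a set of at most $d-2$ vertices, any two vertices are adjacent or have a common neighbour, by typicality. So the complex is normal.
\end{proof}

\begin{remark}
The complete $d$-graph on $d+2$ vertices is admissible. By periodicity of the congruences, so is the one on $n\equiv d+2$ modulo $2(d+1)!$ vertices. For large such $n$, Corollary \ref{c:skeleton} gives equality throughout Theorem \ref{t:chain}. For $d=2$ and $G$ complete, the corollary is the large $n$ case of a theorem of Ringel and Youngs \cite{Rin}: $K_n$ triangulates an orientable surface for all $n\ge4$ with $n\equiv0,3,4,7$ modulo $12$.
\end{remark}

\section{Applications to three-dimensional pseudomanifolds}\label{s:three}

A normal $3$-pseudomanifold has \emph{type} $(n,g,\chi)$ if it has $n$ vertices, $g_2=g$ and Euler characteristic $\chi$. Then $2\chi=f_2-2f_1+2f_0$, and the $h$-vector of its Stanley--Reisner ring is
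\[(1,\ n-4,\ n-4+g,\ n-4+2\chi,\ 1-\chi).\]
We put $M(g)=g+g^{\langle2\rangle}$. We call an edge \emph{spanning} if its link contains all the other vertices. The first lemma uses the method of Walkup \cite{Wal}.

\begin{lemma}\label{l:walkup}
\begin{enumerate}
\item Let $\Delta$ be a normal $3$-pseudomanifold on $m$ vertices, with complete graph and a spanning edge. If $n\ge5$ and $\binom{m-4}2\le g\le\binom{n-4}2$, then $\Delta$ is PL homeomorphic to a complex with $n$ vertices and $g_2=g$.
\item For every $\chi\ge0$ there is an orientable such $\Delta$ with Euler characteristic $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
A stacked ball $B\subset\Delta$ has all its vertices and edges on its boundary. Replacing $B$ by the cone over $\partial B$ from a new vertex $u$ preserves the PL type and all edges. It increases $g_2$ by $f_0(B)-4$. We call this \emph{coning} $B$.

(1) Let $xy$ be spanning and take $B=xy*P$, with $P$ a path in its link. Then $f_0(B)$ can be any number from $4$ to $m$. If it is $m$, the graph stays complete and $ux$ is spanning. We repeat this full step as long as $g_2$ does not exceed $g$, make one shorter step if needed, and then subdivide facets.

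(2) Suppose that $B$ contains all vertices and that its graph has a Hamilton cycle $H$. Then $H$ bounds a disc $D\subset\partial B$ without interior vertices. Coning $B$ by $u$ and then $u*D$ by $u'$ gives a spanning edge $uu'$ with link $H$.

Take the solid torus with facets $\{i,i+1,i+2,i+3\}$, $i\in\Z/7$, and cone its boundary from a vertex $\infty$. The result is orientable and has $\chi=1$. It contains the stacked ball with facets $0123$, $1234$, $2345$, $3456$, $346\infty$, which has the Hamilton cycle $0,1,4,\infty,6,5,3,2$. So there is an example with $\chi=1$ and a spanning edge. Connected sums which identify the spanning edges give all $\chi\ge1$. For $\chi=0$ take the boundary of a simplex.

It remains to complete the graph. Let the link of the spanning edge $xy$ be $v_1,\dots,v_t$, and suppose that $v_1v_i$ is missing. Apply the double coning to $B=xy*(v_1,\dots,v_t)$ and
\[H=(x,v_1,\dots,v_{i-1},y,v_t,\dots,v_i).\]
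Let $P$ be $H$ minus an edge not at $x$, and cone $uu'*P$ by $u''$. Replace the two tetrahedra $u''u'xv_1$ and $u''u'xv_i$ by three around the new edge $v_1v_i$. The edge $uu''$ is spanning, and the three new vertices are adjacent to all others. So the number of missing edges has decreased.
\end{proof}

\begin{lemma}\label{l:leave}
Let $m$ be large and let $H$ be a $3$-graph on $[m]$ of codegree at most $2$. Let $r_1,\dots,r_m\in\Z/6$, and let $\ell\le3m^2$ satisfy $3\ell\equiv\sum r_v$. Assume that $\ell\ge50m+40$, or that all $r_v$ vanish and either $\ell=0$ or $\ell\ge40$. Then there is a $3$-graph $L$ on $[m]$ with $\ell$ triples, disjoint from $H$ and of codegree $O(\sqrt m)$, such that $\deg_Lv\equiv r_v$ for all $v$ and $\deg_L\{1,2\}=0$.
\end{lemma}
\begin{proof}
If $\ell$ is odd, begin with one triple outside $H$ avoiding $1$ and $2$. The residues still needed then have sum zero. Given $v,w$, take all ten triples on a set $\{w,x_1,x_2,x_3,x_4\}$ not containing $v$, and replace $wx_1x_2$ by $vx_1x_2$. Modulo $6$ this adds $1$ at $v$, subtracts $1$ at $w$, and changes nothing else.

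At most five such moves for each pair $(v,w)=(i,i+1)$ correct all residues. We choose the $x_j$ outside $\{1,2\}$, among the vertices used in this role at most $100$ times. Then all degrees stay bounded, and a random choice avoids $H$ and the earlier triples with probability $1-O(1/m)$. So far we have used at most $50m$ triples, and none if all $r_v$ vanish.

The number of triples still needed is even, and it is zero or at least $40$. So it is a sum of tens and twelves. There are $6$-regular $3$-graphs of both sizes: all triples on five points, and the triples on six points containing one of three disjoint pairs. We add copies of these one at a time, avoiding $1$, $2$, $H$, the earlier triples and all pairs of degree at least $\sqrt m$. This is possible since only $O(m^2)$ triples and $O(m^{3/2})$ pairs are excluded.
\end{proof}

\begin{theorem}\label{t:three}
There is a constant $C$ such that the following holds for all integers $n\ge5$, $g$ and $\chi$.
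\begin{enumerate}
\item If there is a normal $3$-pseudomanifold of type $(n,g,\chi)$, then $0\le g\le\binom{n-4}2$ and $0\le2\chi\le M(g)$.\item If $0\le g\le\binom{n-4}2$ and $0\le2\chi\le M(g)-C\sqrt g$, then there is an orientable one.
\item Suppose that $C\le g\le\binom{n-4}2$ and $g=\binom a2+b$, where $0\le b<a$ are both multiples of $12$. Then there is an orientable one whenever $0\le2\chi\le M(g)-40$, and also when $2\chi=M(g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) was noted in Section \ref{s:ineq}. For $g=0$ we use stacked spheres. By enlarging $C$ we may otherwise assume that $g$ is large. Write $g=\binom a2+b$ with $0\le b<a$, and put $m=a+4$.

We first describe a complex that nearly attains the bound. If $b=0$, let $K$ be the complete $2$-complex on $[m]$ and let $\cP$ be empty. If $b>0$, choose an orientable surface $\Sigma$ on $b+4$ vertices of $[m]$ as follows. Take the largest $j\le b+4$ with $j\equiv4$ modulo $12$, triangulate by $K_j$ \cite{Rin}, and subdivide at most $11$ triangles. Let $\cP$ be the oriented cone over $\Sigma$ from a new vertex, and let $K$ be the union of its $2$-skeleton with the complete $2$-complex on $[m]$. In both cases $K$ has at most $n$ vertices and $f_1(K)-4f_0(K)+10=g$. A direct count gives
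\[M(g)-11m\le f_2(K)-2f_1(K)+2f_0(K)\le M(g),\]
with equality on the right if $12$ divides $b$. Put
\[\ell=f_2(K)-2f_1(K)+2f_0(K)-2\chi.\]

Suppose first that $\ell\le3m^2$. For a vertex $v$ of $K$, let $r_v\in\Z/6$ be the number of triangles at $v$ minus three times the number of edges at $v$. It vanishes at the apex of the cone, and $\sum r_v\equiv3f_2(K)\equiv3\ell$. In case (2) we have $\ell\ge50m+40$ if $C$ is large. In case (3), each $r_v$ with $v\in[m]$ is congruent to $g$ or to $g-b$, and so is zero.

Lemma \ref{l:leave}, with $H$ the set of triangles of $\Sigma$ (empty if $b=0$), now gives a set $L$ of $\ell$ triples. Let $G$ be its complement among the triples of $[m]$, and let $G^+$ be the set of triangles of $K$ outside $L$. At every vertex, the degree in $G^+$ is congruent modulo $6$ to three times the number of edges. Summing shows that $|G^+|$ is even. Hence $G^+$ is admissible.

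Theorem \ref{t:skeleton} with $p=1$ gives an oriented complex with triangles $G^+$ and all edge links cycles. Its vertex links are connected, because $L$ has codegree $o(m)$ and $\Sigma$ is connected. It has $g_2=g$ and Euler characteristic $\chi$. Subdividing facets raises the number of vertices to $n$. Note that for $b=0$, before subdividing, the graph is complete and $\{1,2\}$ is a spanning edge.

Suppose now that $\ell>3m^2$. Put $\ell_j=M\big(\binom{j-4}2\big)-2\chi$, so that $\ell_m\ge m^2$ and $\ell_j-\ell_{j-1}\le j^2$. Fix $m_0$ such that the construction above, with $b=0$, works on $j\ge m_0$ vertices whenever $j^2\le\ell_j\le3j^2$. Let $j$ be least with $j\ge m_0$ and $\ell_j\ge j^2$. Then $j\le m$.

If $j>m_0$, then $\ell_j\le2j^2$. We obtain a complex on $j$ vertices with Euler characteristic $\chi$, complete graph and a spanning edge. If $j=m_0$, then $\chi$ is bounded, and Lemma \ref{l:walkup}(2) gives such a complex on a bounded number of vertices. In both cases Lemma \ref{l:walkup}(1) finishes the proof.
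\end{proof}

\begin{remark}
The error term in Theorem \ref{t:three}(2) cannot be replaced by $o(\sqrt g)$. Let $n$ be a multiple of $3$ and $g=\binom{n-4}2$. Then $g\equiv1$ modulo $3$ and $3M(g)=ng$. Each $g_2(\lk v)$ is a multiple of $3$ and is at most $g$. By Remark \ref{r:euler} we get $6\chi\le n(g-1)$, that is, $2\chi\le M(g)-n/3$.
\end{remark}

\begin{thebibliography}{GKLO}

\bibitem[Alt]{Alt} A. Altshuler, \emph{3-pseudomanifolds with preassigned links}, Trans. Amer. Math. Soc. 241 (1978).

\bibitem[BS]{BS} B. Basak, E. Swartz, \emph{Three-dimensional normal pseudomanifolds with relatively few edges}, Adv. Math. 365 (2020).

\bibitem[Ber]{Ber} E. Bertram, \emph{Even permutations as a product of two conjugate cycles}, J. Combin. Theory Ser. A 12 (1972).

\bibitem[BFS]{BFS} A. Bj\"orner, P. Frankl, R. Stanley, \emph{The number of faces of balanced Cohen--Macaulay complexes and a generalized Macaulay theorem}, Combinatorica 7 (1987).

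\bibitem[DN]{DN} B. Datta, N. Nilakantan, \emph{Three-dimensional pseudomanifolds on eight vertices}, Int. J. Math. Math. Sci. (2008), Art. 254637.

\bibitem[Fog]{Fog} A. Fogelsanger, \emph{The generic rigidity of minimal cycles}, Ph.D. thesis, Cornell University, 1988.

\bibitem[GKLO]{GKLO} S. Glock, D. K\"uhn, A. Lo, D. Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. 284 (2023); arXiv:1611.06827.

\bibitem[Gra]{Gra} H.-G. Gr\"abe, \emph{\"Uber den Stanley-Reisner-Ring von Quasimannigfaltigkeiten}, Math. Nachr. 117 (1984).

\bibitem[GJ]{GJ} J. E. Graver, W. B. Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A 15 (1973).

\bibitem[GT]{GT} J. L. Gross, T. W. Tucker, \emph{Topological graph theory}, Wiley, 1987.

\bibitem[Kal]{Kal} G. Kalai, \emph{Rigidity and the lower bound theorem I}, Invent. Math. 88 (1987).

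\bibitem[Ke1]{Ke1} P. Keevash, \emph{Shadows and intersections: stability and new proofs}, Adv. Math. 218 (2008).

\bibitem[Ke2]{Ke2} P. Keevash, \emph{The existence of designs II}, arXiv:1802.05900.

\bibitem[NS]{NS} I. Novik, E. Swartz, \emph{Face numbers of pseudomanifolds with isolated singularities}, Math. Scand. 110 (2012).

\bibitem[Rin]{Rin} G. Ringel, \emph{Map color theorem}, Springer, 1974.

\bibitem[Sw]{Sw} E. Swartz, \emph{Topological finiteness for edge-vertex enumeration}, Adv. Math. 219 (2008).

\bibitem[VY]{VY} M. Varbaro, H. Yu, \emph{Lefschetz duality for local cohomology}, arXiv preprint, 2022.

\bibitem[Wal]{Wal} D. W. Walkup, \emph{The lower bound conjecture for 3- and 4-manifolds}, Acta Math. 125 (1970).

\bibitem[Wil]{Wil} R. M. Wilson, \emph{The necessary conditions for $t$-designs are sufficient for something}, Utilitas Math. 4 (1973).

\end{thebibliography}

\end{document}
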